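\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\CC{\mathbb C}\def\PP{\mathbb P}
\def\fg{\mathfrak g}\def\fn{\mathfrak n}
\def\ot{\otimes}\def\op{\oplus}
\def\ov{\overline}

\title{On Secants of Spinor Varieties and a Plane Conic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Manivel's decomposition of the symmetric cube of a
half-spin representation, and of his description of the cubics vanishing on the
secant variety of the spinor variety. In type $D_n$ there are such cubics exactly
when $n\ge 9$. The multiplicity spaces are spaces of forms on the conic
$x^2+y^2+z^2=0$, and the secant variety corresponds to the power sums.
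The same computation proves Manivel's conjectures on the fourth symmetric power.
\end{abstract}

\section{Introduction}

Landsberg and Weyman found that no cubic vanishes on the secant variety
$\sigma(S_+)$ of the spinor variety $S_+\subset\PP\Delta_+$ of type $D_7$
\cite{LW}. Manivel then determined the cubic equations in every type $D_n$.
He decomposed both $S^3\Delta_+$ and the cubic part of the coordinate ring of
$\sigma(S_+)$, and concluded that such equations appear precisely from $n=9$ on
\cite[Theorems 2 and 3, Corollary 2]{Man}. These results are
Theorems~\ref{cube} and~\ref{secant} and Corollary~\ref{nine} below, and our
purpose is to give them a simpler proof.

In \cite{Man}, the first theorem rests on several tensor product formulas,
checked with Weyl's dimension formula, on branching rules from $D_n$ to
$D_{n-1}$, and on a system of recursions. The second one requires a separate
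argument, in which families of equivariant maps are evaluated at a general point
of the secant variety and the relations between their values are worked out.

Here both theorems come from one computation. We divide the tensor cube of the
spin representation by the images of the lowering operators. The first $n-1$
of these operators make three letters $x,y,z$ commute, and the last one imposes
$x^2+y^2+z^2=0$. The symmetric cube is then described by symmetric functions of
$x^2,y^2,z^2$, and the secant variety by the power sums. The number nine is the
degree of
\[
\delta=xyz(x^2-y^2)(x^2-z^2)(y^2-z^2).
\]
Besides the construction of spinors, we only use complete reducibility, highest
weights, and the fundamental theorem on symmetric polynomials.

The idea of letting the orthogonal group $O_k$ mix the factors of the $k$-th
tensor power of the spin representation is that of skew Howe duality
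\cite{Howe} (see \cite{BDL} for a recent application). Lemmas~\ref{conic}
and~\ref{mirror} amount to a special case of this duality, which we prove
directly. Plethysms of spin representations were also studied with characters,
by King, Luan and Wybourne for squares and cubes \cite{KLW}, and by King and
Wybourne through branching from $O_k$ to the symmetric group \cite{KW} (these two
papers are quoted from memory). The count of invariants in Theorem~\ref{cube} is
the classical count of spherical harmonics with octahedral symmetry.
For the secant variety we use polarization as in \cite{LM}, and the standard
device of fixing a highest weight vector in one factor of a tensor product.
To our knowledge, the resulting description by power sums is new.

The last section, on which the main proof does not depend, deals with quartics.
We prove the conjectures of \cite[Section 5.3]{Man}, we recover the existence of
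quartic generators of the ideal for $n\ge 7$, and we correct a multiplicity in
\cite[Theorem 4]{Man}.

\section{Spinor varieties and exterior algebras}

\subsection{Spin representations and pure spinors}

We recall the usual model of spinors, see \cite{Che} or \cite[Lecture 20]{FH}.
Let $n\ge 2$, let $\Delta$ be the complex exterior algebra on
$\xi_1,\dots,\xi_n$, and let $\partial_i=\partial/\partial\xi_i$. The operators
$\xi_i\xi_j$, $\partial_i\partial_j$ and $\xi_i\partial_j-\partial_j\xi_i$ span
the Lie algebra $\fg=\mathfrak{so}_{2n}$. The operators
$\frac12-\xi_i\partial_i$ form a basis of a Cartan subalgebra, with dual basis
$\epsilon_1,\dots,\epsilon_n$. The negative simple root vectors are
\[
F_i=\xi_i\partial_{i+1}\quad (i<n),\qquad F_n=\xi_{n-1}\xi_n .
\]
They generate the sum $\fn$ of the negative root spaces, which contains every
two-form $\eta=\sum\eta_{ij}\xi_i\xi_j$. A weight $\sum c_i\epsilon_i$ is dominant
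when $c_1\ge\dots\ge c_{n-1}\ge|c_n|$. The fundamental weights are
\[
\omega_i=\epsilon_1+\dots+\epsilon_i\quad(i\le n-2),\qquad
\omega_n=\tfrac12(\epsilon_1+\dots+\epsilon_n),\qquad
\omega_{n-1}=\omega_n-\epsilon_n .
\]
We write $V_\lambda$ for the irreducible module of highest weight $\lambda$.
We put $\omega_0=0$, and we omit from our formulas any term involving an
$\omega_i$ with $i<0$.

The even part of $\Delta$ is the half-spin representation
$\Delta_+=V_{\omega_n}$, with highest weight vector~$1$. The spinor variety
$S_+\subset\PP\Delta_+$ is the orbit of $[1]$ under the spin group. The
exponentials $e^\eta$ of two-forms parametrize its big cell, a dense open subset.
In particular they span $\Delta_+$. The secant variety $\sigma(S_+)$ is the closure
of the union of the lines joining two points of $S_+$.

\subsection{Multiplicity spaces}

For a finite dimensional $\fg$-module $M$, let
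\[
\ov M=M/\fn M=M/(F_1M+\dots+F_nM).
\]
For $M=V_\lambda$ this is a line of weight $\lambda$. By complete reducibility,
the weights of $\ov M$ are therefore always dominant, and
\[
\dim\ov M_\lambda=\text{the multiplicity of $V_\lambda$ in $M$}.
\]
For the same reason, if $N$ is a submodule of $M$, then $\ov N$ is identified with
the image of $N$ in $\ov M$. If a finite group $B$ acts on $M$ and commutes with
$\fg$, averaging shows that $\ov{M^B}=\ov M^{\,B}$.

\subsection{Symmetric powers}

Let $U$ be a vector space with a basis of $k$ letters. For cubics $k=3$ and the
letters are $x,y,z$. Sums and products over $t$ will run over the letters.
Take $n$ copies $U_1,\dots,U_n$ of $U$, write $u_i\in U_i$ for the copy of
$u\in U$, and let
\[
W=\wedge(U_1\op\dots\op U_n).
\]
For each letter $t$, substituting $t_i$ for $\xi_i$ turns a spinor $\psi$ into an
element $\psi(t)$ of $W$, and defines an action of $\fg$ on $W$. These $k$ actions
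commute, since they are given by even operators in disjoint sets of variables.
We let $\fg$ act by their sum. Thus
\[
F_i=\sum_t t_i\frac{\partial}{\partial t_{i+1}}\quad(i<n),\qquad
F_n=\sum_t t_{n-1}t_n ,
\]
and the subspace $\wedge^{d_1}U_1\ot\dots\ot\wedge^{d_n}U_n$ of multidegree
$(d_1,\dots,d_n)$ is the weight space of weight $\sum(\frac k2-d_i)\epsilon_i$.

The group $B\subset GL(U)$ of signed permutations of the letters acts on the
algebra $W$ and commutes with $\fg$. The invariants of the sign changes are the
elements of even degree in each letter. They form a copy of $\Delta_+^{\ot k}$,
given for $k=3$ by $\phi\ot\psi\ot\chi\mapsto\phi(x)\psi(y)\chi(z)$. Since even
elements commute, permuting the letters permutes the tensor factors without any
sign. Hence
\begin{equation}\label{sym}
S^k\Delta_+=W^B .
\end{equation}

\section{Decomposition formulas: the symmetric cube}

\subsection{The conic}

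Let $q=\sum_t t^2$, and consider the graded ring $R=\mathrm{Sym}(U)/(q)$.
For $k=3$,
\[
R=\CC[x,y,z]/(x^2+y^2+z^2).
\]
For $0\le p\le n$, let $\lambda_p$ be the weight of multidegree $(0^{n-p},1^p)$.
Let $\lambda'_p$ be obtained from $\lambda_p$ by changing the sign of the last
coordinate.

\begin{lemma}\label{conic}
The multiplication map $W_{\lambda_p}=U^{\ot p}\to R_p$ induces an isomorphism of
$B$-modules $\ov W_{\lambda_p}\simeq R_p$.
\end{lemma}

\begin{proof}
For $i<n$, the operator $F_i$ is the even derivation which replaces $u_{i+1}$ by
$u_i$. It raises $d_i$, so it can only reach $W_{\lambda_p}$ if $i>n-p$, and it
then starts from a weight space where $(d_i,d_{i+1})=(0,2)$. We have
\[
F_i(u_{i+1}v_{i+1})=u_iv_{i+1}-v_iu_{i+1}\qquad(u,v\in U).
\]
So the quotient of $U^{\ot p}$ by the images of $F_1,\dots,F_{n-1}$ is $S^pU$.
The operator $F_n$ raises $d_{n-1}$ and $d_n$, so it only reaches $W_{\lambda_p}$
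if $p\ge2$. Its image is then $U^{\ot(p-2)}\ot\sum_t t\ot t$, which maps onto
$qS^{p-2}U$.
\end{proof}

\begin{lemma}\label{mirror}
As a $B$-module, $\ov W_{\lambda'_p}\simeq R_p\ot\det$.
\end{lemma}

\begin{proof}
The operators $\gamma_t=t_n-\partial/\partial t_n$ anticommute and have square
$-1$. Their product $\tau$, in some fixed order, is therefore invertible, and
$g\tau g^{-1}=\det(g)\tau$ for $g\in B$. It changes $d_n$ into $k-d_n$, so it maps
$W_{\lambda_p}$ onto $W_{\lambda'_p}$. Conjugation by $\gamma_t$ exchanges $t_n$
with $-\partial/\partial t_n$, and changes the sign of all the other variables and
derivatives. So conjugation by $\tau$ exchanges $F_{n-1}$ with $F_n$ and fixes the
other $F_i$. Thus $\tau$ descends to an automorphism of $\ov W$, and we conclude by
Lemma~\ref{conic}.
\end{proof}

\subsection{Counting invariants}

\begin{theorem}[Manivel]\label{cube}
Define integers $a_j$ by
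\[
\sum_{j\ge0}a_js^j=\frac1{(1-s^2)(1-s^3)}.
\]
Then
\[
S^3\Delta_+=V_{3\omega_n}\op\bigoplus_{j>0}a_jV_{\omega_n+\omega_{n-2j}}
\op\bigoplus_{j\ge4}a_{j-4}V_{\omega_{n-1}+\omega_{n-2j-1}} .
\]
\end{theorem}

\begin{proof}
For $k=3$ the weights of $W$ have coordinates $\pm\frac12,\pm\frac32$, so the
dominant ones are exactly the $\lambda_p$ and the $\lambda'_p$. By \eqref{sym} and
the two lemmas, the multiplicities of $V_{\lambda_p}$ and $V_{\lambda'_p}$ in
$S^3\Delta_+$ are the dimensions of $R_p^B$ and $(R_p\ot\det)^B$.

Let $q,e_2,e_3$ be the elementary symmetric functions of $x^2,y^2,z^2$. The
$B$-invariant polynomials form the ring $\CC[q,e_2,e_3]$. A polynomial transforms
by $\det$ if and only if it is $xyz$ times an alternating polynomial in
$x^2,y^2,z^2$, that is, if and only if it lies in $\delta\,\CC[q,e_2,e_3]$. Since
$B$ is finite and $q$ is invariant, taking isotypic components commutes with
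taking the quotient by $q$. Hence
\[
R^B\simeq\CC[e_2,e_3],\qquad (R\ot\det)^B\simeq\delta\,\CC[e_2,e_3].
\]
The degrees of $e_2,e_3,\delta$ are $4,6,9$. So $V_{\lambda_{2j}}$ has
multiplicity $a_j$, $V_{\lambda'_{2j+1}}$ has multiplicity $a_{j-4}$ for $j\ge4$,
and nothing else occurs. Finally $\lambda_0=3\omega_n$, while for $j>0$ we have
$\lambda_{2j}=\omega_n+\omega_{n-2j}$ and
$\lambda'_{2j+1}=\omega_{n-1}+\omega_{n-2j-1}$.
\end{proof}

\section{Cubics vanishing on the secant variety}

\begin{theorem}[Manivel]\label{secant}
In degree three, the coordinate ring of the secant variety is
\[
\CC[\sigma(S_+)]_3=V_{3\omega_n}^\vee\op
\bigoplus_{j>1}V_{\omega_n+\omega_{n-2j}}^\vee .
\]
\end{theorem}

The equations are obtained by subtracting this module from $S^3\Delta_+^\vee$.
With $a_j=0$ for $j<0$, we have
\[
\sum_{j\ge0}(a_j-a_{j-6})s^j=\frac{1+s^3}{1-s^2}=1+s^2+s^3+s^4+\cdots,
\]
so that Theorems~\ref{cube} and~\ref{secant} give
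\[
I_3(\sigma(S_+))=\bigoplus_{j\ge6}a_{j-6}V_{\omega_n+\omega_{n-2j}}^\vee
\op\bigoplus_{j\ge4}a_{j-4}V_{\omega_{n-1}+\omega_{n-2j-1}}^\vee .
\]
Both sums are empty for $n\le8$. For $n\ge9$ the second one contains the term
$j=4$, with multiplicity $a_0=1$.

\begin{corollary}[Manivel]\label{nine}
In type $D_n$, a nonzero cubic vanishing on $\sigma(S_+)$ exists exactly when
$n\ge9$.
\end{corollary}

For instance, the cubic equations in type $D_9$ form one copy of
$V_{\omega_8}^\vee$, which corresponds to the polynomial $\delta$.

\begin{proof}[Proof of Theorem~\ref{secant}]
The space $\CC[\sigma(S_+)]_3$ is dual to the submodule
$\Sigma\subset S^3\Delta_+$ spanned by the cubes of the points of the cone over
$\sigma(S_+)$. By density and polarization, $\Sigma$ is spanned by the symmetric
products $\phi^2\psi$, where $\phi=e^\eta$ and $\psi$ are exponentials of
two-forms. By linearity we may let $\psi$ be any element of $\Delta_+$.

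We compute the image $\ov\Sigma$ of $\Sigma$ in $\ov W$. Since $\eta\in\fn$, the
operator $\exp(-\eta)$ does not change classes in $\ov W$. It sends $\phi$ to $1$,
so we may suppose that $\phi=1$. Under \eqref{sym}, the element $3\phi^2\psi$ is
then
\[
\psi(x)+\psi(y)+\psi(z).
\]
It is enough to take for $\psi$ a monomial of even degree. The element above is
then a weight vector, with multidegree in $\{0,1\}^n$. Its class vanishes unless
its weight is dominant, that is, unless $\psi=\xi_{n-2j+1}\cdots\xi_n$ with
$0\le 2j\le n$. By Lemma~\ref{conic}, $\ov\Sigma$ is therefore spanned by the power
sums
\[
x^{2j}+y^{2j}+z^{2j}\in R_{2j}=\ov W_{\lambda_{2j}},\qquad 0\le2j\le n .
\]
For $j=1$ this is zero. For $j\ne1$ it is not, since its value at the point
$(1,1,\sqrt{-2})$ of the conic is $2+(-2)^j$. Hence
$\Sigma=\bigoplus_{j\ne1}V_{\lambda_{2j}}$.
\end{proof}

\section{Complements: quartics}

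\subsection{Stability}

Put $\theta_i=\epsilon_1+\dots+\epsilon_i$. Following \cite{Man}, let $e^n_{i,j}$
$(0\le i\le j\le n)$ and $f^n_i$ $(1\le i\le n)$ be the multiplicities in
$S^4\Delta_+$ of $V_{\theta_{n-i}+\theta_{n-j}}$ and
$V_{2\omega_{n-1}+\theta_{n-i}}$. The next statements were conjectured in
\cite[Section 5.3]{Man}.

\begin{proposition}
The multiplicities $e_{i,j}=e^n_{i,j}$ and $f_i=f^n_i$ do not depend on $n$.
Moreover
\[
\sum_i e_{0,i}s^i=\frac1{(1-s^4)(1-s^6)(1-s^8)},\qquad
\sum_i f_is^i=\frac{s^{16}}{(1-s^4)(1-s^6)(1-s^8)} .
\]
\end{proposition}

\begin{proof}
Take $k=4$. The two weights have multidegrees $(0^{n-j},1^{j-i},2^i)$ and
$(0^{n-i},1^{i-1},3)$. Shifting indices identifies the subspace of multidegree $d$
in type $D_n$ with that of multidegree $(0,d)$ in type $D_{n+1}$. The operator
$F_1$ does not reach the latter, and $F_2,\dots,F_{n+1}$ are the shifted operators
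of type $D_n$. So the two quotients are isomorphic $B$-modules, and \eqref{sym}
gives the first claim.

For the second one, note that $\theta_n+\theta_{n-i}=\lambda_i$ and
$2\omega_{n-1}+\theta_{n-i}=\lambda'_i$, and count invariants as in
Theorem~\ref{cube}. Now $R^B$ is a polynomial ring on generators of degrees
$4,6,8$. The role of $\delta$ is played by the product of the four letters and of
the six differences of their squares, which has degree $16$.
\end{proof}

\subsection{Generators of degree four}

The following result is due to \cite{LW} for $n=7$ and to \cite{Man} in general.
Taking logarithms, as we do below, is the cumulant method of \cite{SZ}; see
\cite{MM} for its use on spinor varieties.

\begin{proposition}
For $n\ge7$, some quartic equation of $\sigma(S_+)$ is not in the ideal generated
by the equations of smaller degree.
\end{proposition}

\begin{proof}
First let $n=7$. Split a spinor by degree as $\psi=\psi_0+\psi_2+\psi_4+\psi_6$,
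and put, with products taken in the exterior algebra,
\[
K_4=\psi_0\psi_4-\tfrac12\psi_2^2,\qquad
K_6=\psi_0^2\psi_6-\psi_0\psi_2\psi_4+\tfrac13\psi_2^3,\qquad
Q=K_6\,\partial_1\partial_2\partial_3K_4 .
\]
Then $Q$ is a quintic in $\psi$ with values in $\wedge^7\CC^7\simeq\CC$. It is
nonzero at $1+\xi_1\xi_2\xi_3\xi_7+\xi_1\cdots\xi_6$. Any two-form $\eta$ lies in
$\wedge^2H$ for some six-dimensional $H\subset\CC^7$, and $\wedge H$ is stable
under the $\partial_i$. So $Q$ vanishes whenever $K_4$ and $K_6$ are multiples of
$\eta^2$ and $\eta^3$.

This happens when $\psi_0=0$, so $P=Q/\psi_0$ is a nonzero quartic. It also happens
at a general point $\psi=e^{\eta'}(1-s+se^\eta)$ of the secant variety. Indeed,
$K_4$ and $K_6$ are then the components of degrees $4$ and $6$ of $\log\psi$, which
is $\eta'$ plus a polynomial in $\eta$. Hence $P$ vanishes on $\sigma(S_+)$.

For $n\ge7$, let $\iota$ be the inclusion of the even spinors in
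$\xi_1,\dots,\xi_7$, and let $\pi$ be the projection which sets the other variables
to zero. Both maps preserve exponentials of two-forms, hence the cones over the
secant varieties. So $P\circ\pi$ is an equation in type $D_n$, and its pull-back by
$\iota$ is $P\ne0$. But every equation of degree at most three pulls back to zero,
by Corollary~\ref{nine} in type $D_7$.
\end{proof}

\subsection{A multiplicity equal to two}

The multiplicity below is stated to be one in \cite[Theorem 4]{Man}. That formula
therefore needs a correction for $n\ge8$. The results on cubics are not affected.

\begin{proposition}
If $j\ge4$ is even and $2j\le n$, then $V^\vee_{\theta_n+\theta_{n-2j}}$ has
multiplicity two in $\CC[\sigma(S_+)]_4$.
\end{proposition}

\begin{proof}
We argue as for Theorem~\ref{secant}, with $k=4$. The dual of
$\CC[\sigma(S_+)]_4$ is spanned by the products $\phi^3\psi$ and $\phi^2\psi^2$ of
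exponentials, and to compute its image in $\ov W$ we may take $\phi=1$ and
$\psi=e^\eta$. In $\ov W_{\lambda_{2j}}=R_{2j}$, the products of the first kind
span the line generated by $G_1=\sum_t t^{2j}$.

Those of the second kind are proportional to $\sum\exp(\eta(t)+\eta(t'))$, summed
over the six pairs of letters $\{t,t'\}$. The part of weight $\lambda_{2j}$ of such
an exponential is a combination of products of factors $t_it_l+t'_it'_l$, indexed
by the perfect matchings of the last $2j$ indices. By Lemma~\ref{conic} each
product has class $\pm(t^2+t'^2)^j$, and neither its coefficient nor the sign
depends on the pair of letters. So we get multiples of $G_2=\sum(t^2+t'^2)^j$, and
we get $G_2$ itself for $\eta=\xi_{n-2j+1}\xi_{n-2j+2}+\dots+\xi_{n-1}\xi_n$.

Finally, take points of the quadric $q=0$ whose squared coordinates are
$(1,-1,0,0)$ and $(1,1,-1,-1)$. There $(G_1,G_2)$ equals $(2,4)$ and $(4,2^{j+1})$.
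Since $j\ne2$, the classes of $G_1$ and $G_2$ are independent.
\end{proof}

\end{document}
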